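# All equivariant maps between Bott–Samelson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shchigolev determined, for simply laced groups, which morphisms of his folding category are induced by torus-equivariant maps of Bott–Samelson varieties. We solve this problem for every semisimple group and for arbitrary maps between the fixed-point sets. We classify all homomorphisms between the equivariant cohomology algebras of two Bott–Samelson varieties and realize them functorially by maps equivariant for the compact torus. We also list all algebraic maps equivariant for the complex torus. As consequences, Shchigolev's theorems hold in all types, and the equivariant cohomology algebra determines the word up to commutations.

## 1. Introduction

### 1.1. Notation

Let $G\supset B\supset T$ be a connected semisimple complex group, a Borel subgroup and a maximal torus, with Weyl group $W$ and simple roots $\Pi$. Let $C\subset G$ be a maximal compact subgroup containing the compact torus $K\subset T$. Put $N=N_C(K)$, so that $W=N/K$.

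For $\alpha\in\Pi$, let $P_\alpha$ be the minimal parabolic subgroup, and let $P^\alpha$ be the maximal parabolic subgroup generated by $B$ and the $P_\beta$ with $\beta\ne\alpha$. For $x,y\in G/B$ we write $x\equiv y \pmod P$ if they have the same image in $G/P$.

Throughout, $s=(s_1,\dots,s_r)$ and $s'=(s'_1,\dots,s'_m)$ are arbitrary words in the simple reflections, with $s_i=s_{\alpha_i}$ and $s'_j=s_{\beta_j}$. We call $\alpha_i$ the *letter* of position $i$. The Bott–Samelson variety is
$$\mathrm{BS}(s)=\{(x_1,\dots,x_r)\in(G/B)^r:\ x_{i-1}\equiv x_i \pmod{P_{\alpha_i}}\},\qquad x_0=B .$$
Its $T$-fixed points, which are also its $K$-fixed points, are indexed by $\Gamma_s=\prod_i\{e,s_i\}$. A gallery $\gamma\in\Gamma_s$ corresponds to $(\gamma^1B,\dots,\gamma^rB)$, where $\gamma^i=\gamma_1\cdots\gamma_i$. Put $\mathbf e=(e,\dots,e)$. The fold $\mathbf f_i$ replaces $\gamma_i$ by $\gamma_is_i$.

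Let $V=X(T)\otimes\mathbb Q$ and $S=\operatorname{Sym}V=H_T^\bullet(\mathrm{pt};\mathbb Q)$. By localization we regard $\mathcal X(s)=H_T^\bullet(\mathrm{BS}(s);\mathbb Q)$ as an algebra of functions $\Gamma_s\to S$. For $w\in W$, a map $\varphi:\Gamma_s\to\Gamma_{s'}$ and $h:\Gamma_{s'}\to S$, put
$$\Phi_{w,\varphi}(h)(\gamma)=w^{-1}h(\varphi(\gamma)).$$

A map $f$ is *$(T,w)$-equivariant* if $f(tx)=(wtw^{-1})f(x)$ for all $t\in T$, and *$(K,w)$-equivariant* if this holds for all $t\in K$. For $w=e$ this is ordinary equivariance.

### 1.2. Previous results

Shchigolev [S1] defined the *folding category* $\widetilde{\mathbf{Seq}}$, whose objects are the words. A morphism $s\to s'$ is a triple $(p,w,\varphi)$, where $p:[1,r]\to[1,m]$ is strictly increasing, $w\in W$, and $\varphi:\Gamma_s\to\Gamma_{s'}$ satisfies
$$\varphi(\mathbf f_i\gamma)=\mathbf f_{p(i)}\varphi(\gamma),\qquad \varphi(\gamma)^{p(i)}\beta_{p(i)}=\pm w\gamma^i\alpha_i \tag{1}$$
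for all $i$ and $\gamma$. Such a morphism

- has *positive sign* if all signs in (1) are $+$;
- is *topological* if $\varphi$ extends to a continuous $T$-equivariant map $\mathrm{BS}(s)\to\mathrm{BS}(s')$;
- is *weakly curve preserving* if, whenever $\gamma$ and $\mathbf f_i\gamma$ lie on a common $T$-curve (the closure of a one-dimensional orbit), so do their images.

The morphisms with $w=e$ and $\varphi(\mathbf e)=\mathbf e$ form the subcategory $\mathbf{Seq}$ of subword inclusions. They are realized by the canonical embeddings of Bott–Samelson varieties.

The main results of [S1] are the following.

1. For every morphism of $\widetilde{\mathbf{Seq}}$, the map $\Phi_{w,\varphi}$ sends $\mathcal X(s')$ into $\mathcal X(s)$. This defines a functor $\widetilde H$, also for more general coefficients (§§3.4–3.5).
2. If $(p,w,\varphi)$ is topological, then $(p,e,\varphi)$ is a weakly curve preserving morphism of positive sign. The converse holds **if $G$ is simply laced** (§4.3).
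3. **If $G$ is simply laced**, the subcategories on which $\widetilde H$ comes from a functor to $T$-spaces are determined (§4.4).

In [S2], Shchigolev gave a topological proof of the first result, using the compact torus. To my knowledge, the simply laced hypothesis in the other two has not been removed, and maps outside the folding category have not been classified.

For reduced words, connected automorphism groups are studied in [CKP], and commutation moves are shown to give isomorphic varieties in [CK, §3]. The isomorphism problem for Schubert varieties in $G/B$ is solved in [RS].

### 1.3. New results

A subset $A\subset[1,r]$ is an *ideal* of $s$ if
$$i<j,\quad j\in A,\quad \langle\alpha_i,\alpha_j^\vee\rangle\neq0\quad\Longrightarrow\quad i\in A .$$
These are the order ideals of the heap of $s$ in the sense of Viennot. Put $\Pi(A)=\{\alpha_i:i\in A\}$. For a tuple $g=(g_1,\dots,g_r)$ of group elements, put $g_A=\prod_{i\in A}g_i$, in increasing order.

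A *pair* $(A,u)$ consists of an ideal $A$ and an element $u\in W$. It is *positive* if $u^{-1}\alpha>0$ for all $\alpha\in\Pi(A)$.

**Definition.** A *$w$-walk* from $s$ to $s'$ is a sequence of pairs $(A_j,u_j)_{0\le j\le m}$ for $s$ such that $(A_0,u_0)=(\varnothing,w^{-1})$ and, for $1\le j\le m$,
$$u_j\in\{u_{j-1},\,u_{j-1}s'_j\},\qquad \alpha_i=\pm u_j\beta_j\ \text{ for all } i\in A_{j-1}\triangle A_j .$$
The walk *induces* the map $\varphi:\Gamma_s\to\Gamma_{s'}$ given by
$$\varphi(\gamma)^j=w\,\gamma_{A_j}u_j ,$$
which is well defined by Lemma 2 below. The walk is *positive* if all its pairs are positive. Step $j$ of a positive walk is *free* if $u_j\beta_j\in\Pi(A_j)$ and $\{i\in A_j:\alpha_i\ne u_j\beta_j\}$ is an ideal.

In Theorems A and B, $w\in W$ is arbitrary and $\varphi:\Gamma_s\to\Gamma_{s'}$ is an **arbitrary map of sets**. No restriction is placed on the type of $G$.

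**Theorem A.** *The following are equivalent.*

- (a) $\Phi_{w,\varphi}(\mathcal X(s'))\subset\mathcal X(s)$.
- (b) *$\varphi$ extends to a continuous $(K,w)$-equivariant map $\mathrm{BS}(s)\to\mathrm{BS}(s')$.*
- (c) *$\varphi$ is induced by a $w$-walk, which is then unique.*

*Every ring homomorphism $\mathcal X(s')\to\mathcal X(s)$ restricting to $w^{-1}$ on $S$ equals $\Phi_{w,\varphi}$ for a unique such $\varphi$. For each lift $n\in N$ of $w$ there is an explicit real-analytic extension $R(n,\varphi)$ as in (b), and*
$$R(1,\mathrm{id})=\mathrm{id},\qquad R(n',\varphi')\circ R(n,\varphi)=R(n'n,\varphi'\varphi).$$

**Theorem B.** *The following are equivalent.*

- (a) *$\varphi$ extends to a continuous $(T,w)$-equivariant map $\mathrm{BS}(s)\to\mathrm{BS}(s')$.*
- (b) *$\varphi$ extends to a $(T,w)$-equivariant morphism of varieties.*
- (c) *$\varphi$ is induced by a positive $w$-walk.*

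*In this case $R(n,\varphi)$ is a morphism as in (b). The set of all such morphisms is explicitly parametrized by $(\mathbb C^*)^d$, where $d$ is the number of free steps. Each of them is a closed immersion if and only if $\varphi$ is injective.*

The next theorem removes the simply laced hypothesis from [S1]. It also replaces the criterion of [S1], which involves all $2^r$ galleries, by a test on a single gallery.

In its second part, $\Bbbk$ is a principal ideal domain such that no root vanishes in $X(T)\otimes\Bbbk$. This is what the assumption on the prime $2$ in [S1] guarantees, and it makes restriction to the fixed points injective. We put $S_\Bbbk=H_T^\bullet(\mathrm{pt};\Bbbk)$.

**Theorem C.** (1) *Let $(p,w,\varphi)$ be a morphism of $\widetilde{\mathbf{Seq}}$, and let $\delta=\varphi(\mathbf e)$. The following are equivalent.*

- (a) *$(p,w,\varphi)$ is topological.*
- (b) *$(p,e,\varphi)$ is a weakly curve preserving morphism of positive sign.*
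- (c) *$\delta^{p(i)}\beta_{p(i)}=\alpha_i$ for all $i$, and $(\delta^j)^{-1}\alpha_i>0$ whenever $j\ge p(i)$.*
- (d) *$\varphi$ extends to a $T$-equivariant closed immersion of varieties.*

(2) *Let $\mathbf{Seq}\subset\mathbf{Seq}'\subset\widetilde{\mathbf{Seq}}$ be a subcategory. The canonical embeddings extend to a functor from $\mathbf{Seq}'$ to $T$-spaces inducing $\widetilde H$ on $H_T^\bullet(-;\Bbbk)$ if and only if every morphism $(p,w,\varphi)$ of $\mathbf{Seq}'$ is topological and has $w$ acting trivially on $S_\Bbbk$.*

If $\operatorname{char}\Bbbk\ne2$, the last condition means $w=e$ by Minkowski's lemma, and this is how it is stated in [S1]. In characteristic $2$ our formulation is needed: for example, $-1\in W(D_4)$ acts trivially on $S_{\mathbb F_2}$.

**Theorem D.** *The following are equivalent.*

- (a) *$\mathcal X(s)\cong\mathcal X(s')$ as $S$-algebras.*
- (b) *$\mathrm{BS}(s)\cong\mathrm{BS}(s')$ as $T$-varieties.*
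- (c) *$s'$ is obtained from $s$ by repeatedly swapping adjacent commuting reflections.*

**Example.** Let $G=\mathrm{SL}_2$ and $w=e$. The folding category has $\binom mr2^m$ morphisms $s\to s'$ with this $w$. There are $(2r+2)^m$ walks, of which $(r+2)^m$ are positive. The positive ones give the maps $(\mathbb P^1)^r\to(\mathbb P^1)^m$ in which each coordinate is $0$, $\infty$, or a rescaled projection.

We use the compact model and the right action of $W$ on $C/K$, as in [S2]. We also describe points of $\mathrm{BS}(s)$ by their images in the spaces $G/P^\alpha$, an idea going back to Magyar [M]. The key new steps are Propositions 3 and 5, which classify maps to $G/B$.

## 2. Standard facts

For a root $\alpha$, let $G_\alpha$ be the subgroup generated by the root subgroups of $\pm\alpha$. For $\alpha\in\Pi$, let $y_\alpha:\mathbb C\to G$ parametrize the root subgroup of $-\alpha$. The groups $G_\alpha$ and $G_\beta$ commute when $\alpha$ and $\beta$ are orthogonal simple roots.

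**(F1)** Every point of $\mathrm{BS}(s)$ has the form $[g]=(g_1\cdots g_iB)_i$ with $g\in\prod_i G_{\alpha_i}$. We have $t[g]=[(tg_it^{-1})_i]$ for $t\in T$. With $y(c)=(y_{\alpha_i}(c_i))_i$, the map $c\mapsto[y(c)]$ identifies $\mathbb C^r$ with a dense open subset.

**(F2)** The map $G/B\to\prod_{\alpha\in\Pi}G/P^\alpha$ is a closed immersion. Two points are congruent modulo $P_\alpha$ if and only if they are congruent modulo all $P^\beta$ with $\beta\neq\alpha$.

**(F3)** We have $G/B=C/K$. So $W$ acts real-analytically on the right of $G/B$ by $cK\cdot u=c\dot uK$, where $\dot u\in N$ lifts $u$. This action commutes with the left action of $C$. Also $C\cap P_\alpha\subset G_\alpha T$.

**(F4)** Fix a regular dominant cocharacter $\nu$. If $x\in G/B$, and $\nu(z)x$ tends to $v_0B$ as $z\to0$ and to $v_\infty B$ as $z\to\infty$, then $v_\infty\le v_0$ in the Bruhat order. Indeed, $x$ lies in the cell $Bv_0B/B$, so $v_\infty B$ lies in its closure.

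**(F5)** If $Q$ is the fraction field of $S$, then $\mathcal X(s)\otimes_SQ=Q^{\Gamma_s}$. The degree two part $\mathcal X^2(s)$ is spanned by the functions
$$h_{k,\lambda}(\gamma)=\gamma^k\lambda\qquad(0\le k\le r,\ \lambda\in V).$$
These are pulled back from equivariant Chern classes on the $k$-th factor $G/B$. They span by the Leray–Hirsch theorem for the tower of $\mathbb P^1$-bundles.

**(F6)** Suppose two $T$-equivariant morphisms $F,F':\mathrm{BS}(s)\to G/B$ agree on $\Gamma_s$. By localization they induce the same map on rational equivariant cohomology. Hence they induce the same map on $H^2(-;\mathbb Q)$, since $H^2_T(G/B)\to H^2(G/B)$ is onto. So the pullbacks of any line bundle under $F$ and $F'$ have the same degree on every complete curve. In particular, $F$ and $F'$ contract the same irreducible curves, and this remains true after projecting to any $G/P$.

## 3. Maps to the flag variety

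Call $k$ a *top* of an ideal $A$ if $k$ is the last position in $A$ with letter $\alpha_k$.

**Lemma 1.** *For each ideal $A$, the formula $\pi_A[g]=g_AB$ defines a $T$-equivariant morphism $\pi_A:\mathrm{BS}(s)\to G/B$. For $\alpha\in\Pi$, let $k$ be the top of $A$ with letter $\alpha$, or $k=0$ if there is none. Then*
$$\pi_A(x)\equiv x_k\pmod{P^\alpha}.\tag{2}$$

*Proof.* If $i\notin A$, $j\in A$ and $i<j$, then $g_i$ and $g_j$ commute. Hence
$$g_1\cdots g_k=g_{A\cap[1,k]}\,g_{[1,k]\setminus A}.$$
No position in $[1,k]\setminus A$ or in $A\setminus[1,k]$ has letter $\alpha$. Therefore $g_AP^\alpha=g_1\cdots g_kP^\alpha$. By (F2), $g_AB$ depends only on $[g]$ and is a regular function of it. Equivariance follows from (F1). ∎

For a pair $(A,u)$, define
$$\pi_{A,u}(x)=\pi_A(x)\cdot u .$$
This map is real-analytic and $K$-equivariant, and it sends $\gamma$ to $\gamma_AuB$.

Suppose that $(A,u)$ is positive, and let $L\supset T$ be the Levi subgroup with simple roots $\Pi(A)$. Then $L\cap uBu^{-1}=L\cap B$. So
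$$\iota_u:LB/B\to LuB/B,\qquad lB\mapsto luB,$$
is an $L$-equivariant isomorphism between closed subvarieties of $G/B$. It agrees with the right action of $u$, because $L\cap C$ is transitive on $LB/B$. The image of $\pi_A$ lies in $LB/B$. Thus, **for a positive pair, $\pi_{A,u}=\iota_u\circ\pi_A$ is a $T$-equivariant morphism**, and
$$\pi_{A,u}[g]=g_AuB\qquad\text{for all } g\in\textstyle\prod_i G_{\alpha_i}.\tag{3}$$

**Lemma 2.** *For pairs $(A,u)$ and $(A',u')$ and a simple root $\beta$, the following are equivalent.*

- (i) *$\gamma_AuB\equiv\gamma_{A'}u'B\pmod{P_\beta}$ for all $\gamma\in\Gamma_s$.*
- (ii) *$u'\in\{u,us_\beta\}$, and $\alpha_i=\pm u\beta$ for all $i\in A\triangle A'$.*
- (iii) *$\pi_{A,u}(x)\equiv\pi_{A',u'}(x)\pmod{P_\beta}$ for all $x\in\mathrm{BS}(s)$.*

*Proof.* Clearly (iii) implies (i).

Assume (i). Taking $\gamma=\mathbf e$ gives $u'\in\{u,us_\beta\}$. Taking $\gamma=\mathbf f_i\mathbf e$ with $i\in A\triangle A'$ gives $s_iuP_\beta=uP_\beta$. Thus $u^{-1}s_iu=s_\beta$, which proves (ii).

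Assume (ii), and write $\pi_A(x)=cK$ with $c\in C$. If $A=A'$, then (iii) is immediate. Otherwise all positions of $A\triangle A'$ have the same letter $\alpha=\pm u\beta$. By (2) and (F2), we have $\pi_A(x)\equiv\pi_{A'}(x)\pmod{P_\alpha}$. So $\pi_{A'}(x)=cc'K$ with $c'\in C\cap G_\alpha T$. Then
$$(c\dot u)^{-1}(cc'\dot u')=(\dot u^{-1}c'\dot u)(\dot u^{-1}\dot u')\in G_\beta T\subset P_\beta .\qquad∎$$

**Proposition 3.** *Let $F:\Gamma_s\to W$ be a map such that, for every $\lambda\in V$, the function $\gamma\mapsto F(\gamma)\lambda$ lies in $\mathcal X^2(s)$. Then there is a unique pair $(A,u)$ with $F(\gamma)=\gamma_Au$ for all $\gamma$.*

*Proof.* Put $b_j(\gamma)=\gamma^j\alpha_j$. For $k\ge j$ we have
$$h_{k,\lambda}(\gamma)-h_{k,\lambda}(\mathbf f_j\gamma)=\langle\gamma_{j+1}\cdots\gamma_k\lambda,\alpha_j^\vee\rangle\, b_j(\gamma),$$
and for $k<j$ this difference is zero. By (F5), it follows that
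$$F(\gamma)\lambda-F(\mathbf f_j\gamma)\lambda=\langle\lambda,d_j(\gamma)\rangle\, b_j(\gamma),$$
where $d_j(\gamma)\in V^*$ **does not depend on** $\gamma_1,\dots,\gamma_j$.

The orthogonal transformation $v=F(\mathbf f_j\gamma)F(\gamma)^{-1}$ satisfies $(1-v)V\subset\mathbb Q\,b_j(\gamma)$. It therefore fixes $b_j(\gamma)^\perp$ pointwise, so it is the identity or the reflection in $b_j(\gamma)$. Thus there is $\varepsilon_j(\gamma)\in\{0,1\}$ with
$$F(\mathbf f_j\gamma)=s_{b_j(\gamma)}^{\varepsilon_j(\gamma)}F(\gamma),\qquad d_j(\gamma)=\varepsilon_j(\gamma)\,F(\gamma)^{-1}b_j(\gamma)^\vee. \tag{4}$$

We show that each $\varepsilon_j$ is constant. Since $\varepsilon_j(\gamma)=0$ exactly when $d_j(\gamma)=0$, we have $\varepsilon_j(\mathbf f_i\gamma)=\varepsilon_j(\gamma)$ for $i\le j$. For $i<j$, computing $\det F(\mathbf f_i\mathbf f_j\gamma)$ in two ways gives
$$\varepsilon_j(\gamma)+\varepsilon_i(\mathbf f_j\gamma)\equiv\varepsilon_i(\gamma)+\varepsilon_j(\mathbf f_i\gamma)\pmod 2 .$$
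Hence $\varepsilon_i(\mathbf f_j\gamma)=\varepsilon_i(\gamma)$ as well, and constancy follows.

Put $A=\{j:\varepsilon_j=1\}$ and $u=F(\mathbf e)$. Suppose that $i<j$, $j\in A$ and $i\notin A$. Then $F(\mathbf f_i\mathbf e)=u$, and the equality $d_j(\mathbf f_i\mathbf e)=d_j(\mathbf e)$ reads
$$u^{-1}s_i\alpha_j^\vee=u^{-1}\alpha_j^\vee .$$
So $\alpha_i\perp\alpha_j$. This shows that $A$ is an ideal.

Finally, obtain $\gamma$ from $\mathbf e$ by folding the required positions from right to left. When position $j$ is folded, $b_j$ equals $\alpha_j$. So (4) gives $F(\gamma)=\gamma_Au$. The pair is unique, since $u=F(\mathbf e)$ and $A=\{j:F(\mathbf f_j\mathbf e)\ne u\}$. ∎

Proposition 3 applies to the restriction to $\Gamma_s$ of any continuous $K$-equivariant map $F:\mathrm{BS}(s)\to G/B$. Indeed, $H_K^\bullet=H_T^\bullet$, and $\gamma\mapsto F(\gamma)\lambda$ is the pullback of the class $v\mapsto v\lambda$ on $G/B$. We call the resulting pair the *type* of $F$.

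**Lemma 4.** *The type $(A,u)$ of a continuous $T$-equivariant map $F:\mathrm{BS}(s)\to G/B$ is positive.*

*Proof.* Let $i\in A$, and let $x=[1,\dots,y_{\alpha_i}(1),\dots,1]$, with the nontrivial entry at position $i$. Then $\nu(z)x$ tends to $\mathbf f_i\mathbf e$ as $z\to0$ and to $\mathbf e$ as $z\to\infty$. The corresponding limits of $\nu(z)F(x)$ are $s_iuB$ and $uB$. By (F4) we get $u<s_iu$, that is, $u^{-1}\alpha_i>0$. ∎

**Proposition 5.** *Every $T$-equivariant morphism $F:\mathrm{BS}(s)\to G/B$ has the form $t\,\pi_{A,u}$, where $(A,u)$ is its type and $t\in T$. Moreover, $t\pi_{A,u}=t'\pi_{A,u}$ if and only if $\alpha(t)=\alpha(t')$ for all $\alpha\in\Pi(A)$.*

*Proof.* The type is positive by Lemma 4. Let $L$ be the Levi subgroup used above.

An element of $T$ killed by $\Pi(A)$ is central in $L$, so it acts trivially on $LuB/B$. Conversely, by (3), the image of $\pi_{A,u}$ contains the curve $G_\alpha uB/B$ for each $\alpha\in\Pi(A)$, and $T$ acts on this curve with kernel $\ker\alpha$. This proves the last assertion.

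*Step 1: reduction to $u=e$.* Let $Z$ be the connected centre of $L$. For a cocharacter $\mu$ of $Z$ and any point $x$, the map $\pi_{A,u}$ is constant on the closure of $\mu(\mathbb C^*)x$. By (F6), so is $F$. Thus $F$ maps into $(G/B)^Z$.

This fixed locus is smooth. Its tangent space at $uB$ is the image of $(\operatorname{Lie}G)^Z=\operatorname{Lie}L$. Hence its connected component through $uB$ is the closed orbit $LuB/B$. So $F$ maps into $LuB/B$, and we may replace $F$ by $\iota_u^{-1}F$, which has type $(A,e)$.

*Step 2: induction on $r$, for type $(A,e)$.* The case $r=0$ is trivial. Let
$$\rho:\mathrm{BS}(s)\to\mathrm{BS}(s_1,\dots,s_{r-1})$$
be the projection, and let $\sigma$ be its section given by $x_r=x_{r-1}$. Put $A^-=A\setminus\{r\}$. The map $F\sigma$ has type $(A^-,e)$. By induction, after multiplying $F$ by an element of $T$, we may assume that $F\sigma=\pi_A\sigma$.

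If $r\notin A$, then $\pi_A$ contracts the fibres of $\rho$. By (F6) so does $F$, and hence $F=\pi_A$.

Suppose now that $r\in A$, and put $\alpha=\alpha_r$. The map $\pi_A$ sends each fibre of $\rho$ isomorphically onto a fibre of $G/B\to G/P_\alpha$. By (F6), $F$ also maps it into a single fibre, with degree one. It is the same fibre, because $F\sigma=\pi_A\sigma$.

Let $U^-$ be the unipotent radical of the opposite Borel subgroup. The set $U^-B/B\cong U^-$ is open and $T$-stable, and it contains $F(\mathbf e)$. Since $\nu(z)[y(c)]\to\mathbf e$ as $z\to\infty$, it contains every point $F[y(c)]$. As $U^-\cap P_\alpha=y_\alpha(\mathbb C)$, we get
$$F[y(c)]=y(c)_{A^-}\;y_\alpha(h(c))\,B$$
for a polynomial $h$ on $\mathbb C^r$.

For fixed $c_1,\dots,c_{r-1}$, the function $h$ is injective in $c_r$ and vanishes at $c_r=0$. So $h=a(c_1,\dots,c_{r-1})\,c_r$. The polynomial $a$ vanishes nowhere, so it is a nonzero constant. There are two cases.

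- If $\alpha\notin\Pi(A^-)$, choose $t\in T$ with $\alpha(t)=a^{-1}$ and $\beta(t)=1$ for all other simple roots $\beta$. Then $F=t\pi_A$ on a dense open set, hence everywhere.
- Otherwise choose $i\in A^-$ with $\alpha_i=\alpha$. Consider the line on which $c_r=-c_i$ and all other coordinates vanish. The map $\pi_A$ is constant on it, so by (F6) $F$ is constant on it too. But there $F=y_\alpha((1-a)c_i)B$. Hence $a=1$ and $F=\pi_A$. ∎

## 4. Proof of Theorem A

**(b)⇒(a).** A $(K,w)$-equivariant extension of $\varphi$ induces a map on equivariant cohomology. On the fixed points this map is $\Phi_{w,\varphi}$.

**(a)⇒(c).** Put $F_j(\gamma)=w^{-1}\varphi(\gamma)^j$. The function $\gamma\mapsto F_j(\gamma)\lambda$ equals $\Phi_{w,\varphi}(h_{j,\lambda})$, so it lies in $\mathcal X^2(s)$. By Proposition 3, $F_j(\gamma)=\gamma_{A_j}u_j$ for a unique pair $(A_j,u_j)$. Clearly $(A_0,u_0)=(\varnothing,w^{-1})$. By Lemma 2, (i)⇒(ii), these pairs form a walk.

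**(c)⇒(b).** For a lift $n\in N$ of $w$, define
$$R(n,\varphi)(x)=\bigl(n\,\pi_{A_j,u_j}(x)\bigr)_{1\le j\le m}.$$
The same formula for $j=0$ gives the base point $B$. By Lemma 2, (ii)⇒(iii), this map takes values in $\mathrm{BS}(s')$. It is real-analytic and $(K,w)$-equivariant, and it extends $\varphi$.

**Homomorphisms.** Let $\Phi:\mathcal X(s')\to\mathcal X(s)$ restrict to $w^{-1}$ on $S$. For $\gamma\in\Gamma_s$, the map $h\mapsto w(\Phi(h)(\gamma))$ is a homomorphism of $S$-algebras $\mathcal X(s')\to S$. By (F5), it extends to a homomorphism of $Q$-algebras $Q^{\Gamma_{s'}}\to Q$. So it is evaluation at a unique point $\varphi(\gamma)$, and $\Phi=\Phi_{w,\varphi}$.

**Composition.** The identity is induced by the walk $([1,j],e)_j$, so $R(1,\mathrm{id})=\mathrm{id}$.

Let $f=R(n,\varphi)$. For an ideal $D$ of $s'$, the map $n^{-1}\pi_Df$ is continuous and $K$-equivariant. Let $\xi(D)$ be its type. We claim that
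$$\pi_D\circ f=n\,\pi_{\xi(D)}.\tag{5}$$
For $D=[1,j]$ this holds by the definition of $f$.

Suppose that two ideals $D$ and $D'$ differ in a single position $k$. Then $\pi_D\equiv\pi_{D'}\pmod{P_{\beta_k}}$ by Lemma 2. So $\xi(D)$ and $\xi(D')$ satisfy condition (i) of that lemma, and hence
$$\pi_{\xi(D)}\equiv\pi_{\xi(D')}\pmod{P_{\beta_k}} .$$

Now fix $D$ and $\beta\in\Pi$. Let $j$ be the top of $D$ with letter $\beta$, or $j=0$ if there is none. Both $D$ and $[1,j]$ are obtained from $D\cap[1,j]$ by adding positions in increasing order. All intermediate sets are ideals, and no added position has letter $\beta$. Since $P_{\beta'}\subset P^\beta$ for $\beta'\ne\beta$, we obtain
$$n\pi_{\xi(D)}\equiv n\pi_{\xi([1,j])}=\pi_{[1,j]}f\equiv\pi_Df\pmod{P^\beta}.$$
This holds for every $\beta$, so (F2) gives (5).

The right action of $W$ commutes with $n$. Therefore (5) shows that every component of $R(n',\varphi')\circ R(n,\varphi)$ has the form $n'n\,\pi_{A,u}$. The pair $(A,u)$ is determined by the values at the fixed points. Hence the composite equals $R(n'n,\varphi'\varphi)$. ∎

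## 5. Proof of Theorem B

Fix a lift $n\in N$ of $w$.

**The equivalences.** Clearly (b) implies (a). If $f=(f_j)_j$ is as in (a), then each $n^{-1}f_j$ is $T$-equivariant. So the walk given by Theorem A is positive, by Lemma 4. If the walk is positive, then each $\pi_{A_j,u_j}$ is a $T$-equivariant morphism, so $R(n,\varphi)$ satisfies (b).

**All algebraic extensions.** By Proposition 5, every extension as in (b) has the form
$$f=(n\,t_j\,\pi_{A_j,u_j})_{1\le j\le m},\qquad t_j\in T .\tag{6}$$
Such a map to $(G/B)^m$ determines, and is determined by, the numbers $\alpha(t_j)$ for $\alpha\in\Pi(A_j)$. Put $t_0=1$.

By Lemma 2, $\pi_{A_{j-1},u_{j-1}}$ and $\pi_{A_j,u_j}$ induce the same map to $G/P_{\beta_j}$. Let $Y_j$ be its image. Then (6) takes values in $\mathrm{BS}(s')$ if and only if $t_{j-1}^{-1}t_j$ acts trivially on $Y_j$ for every $j$.

Put $\theta_j=u_j\beta_j$, and define
$$E_j=\begin{cases}\Pi(A_j)\setminus\{\theta_j\}&\text{if step $j$ is free},\\ \Pi(A_j)&\text{otherwise.}\end{cases}$$

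*Claim.* An element $t\in T$ acts trivially on $Y_j$ if and only if $\alpha(t)=1$ for all $\alpha\in E_j$.

For a step that is not free, sufficiency follows from Proposition 5. For a free step, let $A^\circ=\{i\in A_j:\alpha_i\neq\theta_j\}$. By Lemma 2, $Y_j$ is also the image of $\pi_{A^\circ,u_j}$, so sufficiency follows in the same way.

For necessity, note that if $v^{-1}\alpha\ne\pm\beta_j$, then $G_\alpha vP_{\beta_j}/P_{\beta_j}$ is a curve on which $T$ acts with kernel $\ker\alpha$. For each $\alpha\in E_j$ we use (3) to find such a curve in $Y_j$.

- If $\alpha\ne\theta_j$, take $v=u_j$. Here $\alpha\ne-\theta_j$ by positivity.
- If $\alpha=\theta_j$, then the step is not free, so $A^\circ$ is not an ideal. Hence there are $i<k$ in $A_j$ with $\alpha_i=\theta_j\ne\alpha_k$ and $\langle\alpha_i,\alpha_k^\vee\rangle\ne0$. Take $v=s_ku_j$. Since $s_k\theta_j\ne\pm\theta_j$, we have $v^{-1}\alpha\neq\pm\beta_j$.

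This proves the claim.

Every $t$ killed by $\Pi(A_{j-1})$ acts trivially on $Y_j$. As the simple roots are linearly independent, the claim gives $E_j\subset\Pi(A_{j-1})$. So the conditions on (6) say exactly that $\alpha(t_j)=\alpha(t_{j-1})$ for $\alpha\in E_j$, where the right-hand side belongs to the data of the previous step. At a free step, the one remaining number $\theta_j(t_j)$ is arbitrary. Therefore
$$f\longmapsto(\theta_j(t_j))_{j\text{ free}}$$
is a bijection onto $(\mathbb C^*)^d$.

**Closed immersions.** We need a combinatorial lemma.

**Lemma 6.** *If a walk, not necessarily positive, induces an injective map $\varphi$, then every $i\in[1,r]$ is a top of some $A_j$.*

*Proof.* Suppose that $i$ is never a top. If $i$ lies in no $A_j$, then $\varphi(\mathbf f_i\mathbf e)=\varphi(\mathbf e)$. Otherwise there is a next position $i^+>i$ with the same letter, and each $A_j$ contains both or neither of $i$ and $i^+$. Then $\varphi(\mathbf f_i\mathbf f_{i^+}\mathbf e)=\varphi(\mathbf e)$. Both cases contradict injectivity. ∎

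Assume that $\varphi$ is injective. Each component of (6) is $\pi_{A_j}$ followed by the closed immersion $nt_j\iota_{u_j}$. So it suffices to show that $\psi=(\pi_{A_j})_j$ is a closed immersion.

By Lemma 6 and (2), every map $x\mapsto x_i \bmod P^{\alpha_i}$ factors through $\psi$. Every map $x\mapsto x_k\bmod P^\alpha$ is one of these or is constant. Hence the closed immersion
$$\mathrm{BS}(s)\to\prod_{k,\alpha}G/P^\alpha$$
factors through $\psi$, and so $\psi$ is a closed immersion. Conversely, a closed immersion is injective on the fixed points. ∎

## 6. Proof of Theorem C

**Part (1).** Put $A_j=\{i:p(i)\le j\}$. Suppose that $\gamma_1=\dots=\gamma_i=e$. By (1), folding $\gamma$ at $i$ multiplies $\varphi(\gamma)^j$ on the left by $ws_iw^{-1}$ if $j\ge p(i)$, and leaves it unchanged otherwise. Folding from right to left therefore gives
$$\varphi(\gamma)^j=w\gamma_{A_j}w^{-1}\delta^j .\tag{7}$$

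*(a)⇒(c).* By Theorem B, $\varphi$ is induced by a positive $e$-walk. Evaluating at $\mathbf e$ and at the galleries $\mathbf f_i\mathbf e$ shows that this walk is $(A_j,\delta^j)_j$. The walk condition gives $\delta^{p(i)}\beta_{p(i)}=\pm\alpha_i$. Positivity gives the sign $+$ and the inequalities.

*(c)⇒(d) and (b).* Comparing (c) with (1) gives $w\alpha_i=\pm\alpha_i$, so $w$ commutes with every $s_i$. Thus (7) becomes $\varphi(\gamma)^j=\gamma_{A_j}\delta^j$, and $\varphi$ is induced by the positive $e$-walk $(A_j,\delta^j)_j$.

The map $\varphi$ is injective by the first equation in (1). So $R(1,\varphi)$ is a closed immersion by Theorem B, which proves (d). An equivariant closed immersion preserves $T$-curves, and we have $\varphi(\gamma)^{p(i)}\beta_{p(i)}=\gamma^i\alpha_i$. This proves (b).

*(d)⇒(a)* is clear.

*(b)⇒(c).* Positive sign gives $\delta^{p(i)}\beta_{p(i)}=\alpha_i$. The points $\mathbf e$ and $\mathbf f_i\mathbf e$ lie on the $T$-curve used in the proof of Lemma 4. So $\delta$ and $\mathbf f_{p(i)}\delta$ lie on a $T$-curve $\overline{Tx}$. Since $\nu$ is regular, it does not fix $x$. Hence these two points are the limits of $\nu(z)x$ at $0$ and $\infty$, in some order.

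For $j\ge p(i)$, their $j$-th components are $\delta^j$ and $s_i\delta^j$. At $j=p(i)$ we have $(\delta^j)^{-1}\alpha_i=\beta_j>0$, so $\delta^j<s_i\delta^j$. By (F4), $\delta$ must be the limit at $\infty$. Applying (F4) to the other components gives $\delta^j<s_i\delta^j$ for all $j\ge p(i)$. This is (c).

**Part (2).** Suppose that the functor exists and sends $(p,w,\varphi)$ to $f$. Then
$$h(f(\gamma))=w^{-1}h(\varphi(\gamma))$$
for all classes $h$ and all $\gamma$. Taking $h\in S_\Bbbk$ shows that $w$ acts trivially on $S_\Bbbk$.

Now take $h$ to be the equivariant class of the point $\varphi(\gamma)$. It vanishes at all other fixed points. Its value at $\varphi(\gamma)$ is a product of roots, which is nonzero in the domain $S_\Bbbk$. So $f(\gamma)=\varphi(\gamma)$, and the morphism is topological.

Conversely, suppose that the conditions hold. Send $(p,w,\varphi)$ to the $T$-equivariant closed immersion $R(1,\varphi)$ from part (1). This is a functor by Theorem A. On $\mathbf{Seq}$ it gives $(\pi_{A_j})_j$, which is the canonical embedding. On the fixed points it induces $h\mapsto h\circ\varphi$, and this equals $\widetilde H(p,w,\varphi)$ because $w$ acts trivially on $S_\Bbbk$. ∎

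## 7. Proof of Theorem D

**(b)⇒(a)** is clear.

**(c)⇒(b).** It suffices to treat a swap of positions $k$ and $k+1$ with orthogonal letters. Take $u_j=e$ for all $j$, take $A_j=[1,j]$ for $j\ne k$, and take $A_k=[1,k-1]\cup\{k+1\}$. This is a positive $e$-walk inducing a bijection. Theorem B gives a closed immersion between irreducible varieties of the same dimension, hence an isomorphism.

**(a)⇒(c).** Apply Theorem A to the isomorphism and to its inverse. We obtain an $e$-walk $(A_j,u_j)_j$ inducing a bijection $\varphi$. In particular $r=m$.

*Step 1: step $j$ changes only positions with letter $\beta_j$.* By Lemma 6, for each $i$ there is a first $j=j(i)$ such that $i$ is a top of $A_j$. Then $A_{j-1}\triangle A_j$ contains a position with letter $\alpha_i$, so all its positions have this letter, and
$$u_{j-1}\beta_j=\pm\alpha_i .$$
Thus $j(i)$ determines $\alpha_i$, and hence determines $i$. So $i\mapsto j(i)$ is a bijection of $[1,r]$.

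We show by induction on $j$ that $u_j$ is a product of reflections in pairwise orthogonal simple roots, and that $\beta_j=\alpha_i$ when $j=j(i)$. We have $u_0=e$. Write $u_{j-1}=\prod_{\mu\in M}s_\mu$, with $M\subset\Pi$ pairwise orthogonal.

If $\beta_j\in M$, then $u_{j-1}\beta_j=-\beta_j$. If $\beta_j\notin M$, then
$$u_{j-1}\beta_j=\beta_j-\sum_{\mu\in M}\langle\beta_j,\mu^\vee\rangle\mu ,$$
and this is plus or minus a simple root only when $\beta_j\perp M$. In both cases $\alpha_i=\beta_j$, and $u_j$ again has the required form.

This proves Step 1. It also shows that each letter occurs equally often in $s$ and in $s'$.

*Step 2: two-letter subwords agree.* Fix two distinct non-orthogonal simple roots, and delete all other letters from $s$ and $s'$. This gives words $\bar s$ and $\bar s'$ of the same length $\ell$.

Each ideal $A_j$ cuts out a prefix of $\bar s$. Let $\ell_0=0$, and let $\ell_1,\dots,\ell_\ell$ be the lengths of these prefixes after the steps belonging to $\bar s'$. By Step 1, the other steps do not change the prefix. Moreover, the positions added or removed in passing from $\ell_{k-1}$ to $\ell_k$ all carry the $k$-th letter of $\bar s'$.

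Call a maximal block of equal consecutive letters in $\bar s$ a *run*. The sequence $(\ell_k)$ cannot jump over the last position of a run. By Lemma 6 it reaches $\ell$, so it visits the end of every run. A position $i$ that is not the end of a run is a top only for the prefix of length $i$, so by Lemma 6 the sequence visits $i$ too. Hence it takes each of the values $0,\dots,\ell$ exactly once.

Let $q<\ell$ be the end of a run. The sequence visits $q$ only once and cannot jump over it. So all smaller values occur before $q$, and all larger values occur after it. Thus $\ell_q=q$.

Consequently, if $(q',q'']$ is a run and $q'<k\le q''$, then $\ell_{k-1}$ and $\ell_k$ are distinct elements of $[q',q'']$. So the $k$-th letter of $\bar s'$ is the letter of that run. Hence $\bar s=\bar s'$.

*Step 3: conclusion.* The words $s$ and $s'$ have the same letters with the same multiplicities, and the same subword on each pair of non-commuting letters. So the first occurrence of $s_1$ in $s'$ is preceded only by reflections that commute with it. Move it to the front, delete it from both words, and use induction on the length. ∎
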